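\documentclass[twocolumn,aps,pre]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\av}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\textrm{d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The entropy based clustering order parameter at every sub-critical coupling of the finite Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nordenfelt's clustering order parameter $c$ is built from the entropy of the angle separations between $N$ oscillators. Its time average was found numerically to be close to $0.424/\ln N$ for uncoupled oscillators. We prove that, in time average, $c\ln N$ converges to $1-\gamma$, where $\gamma$ is Euler's constant, at every sub-critical coupling of the Kuramoto model with random frequencies. The result holds for all initial states simultaneously and over arbitrarily long times. It follows from a more general one: whenever the mean field is weak, the phases obey Poisson statistics on the scale $1/N$. At arbitrary coupling and fixed time we show that $c \ln N$ exceeds $1-\gamma$ by a relative entropy which detects clustering in any harmonic.
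\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A population of coupled oscillators can gather in one cluster or in several, and it is useful to have a single number that responds to all such formations. We consider $N$ phases governed by
\begin{equation}\label{model}
\dot\theta_i=\omega_i+v(\theta_i,t),\quad
v(\theta,t)=\frac1N\sum_{j=1}^N\Gamma(\theta_j(t)-\theta),
\end{equation}
where $\Gamma$ is a real trigonometric polynomial. The choice $\Gamma=K\sin\theta$ gives the Kuramoto model \cite{Kuramoto,Strogatz}. The frequencies are drawn independently from a bounded density $g$ with $\Pr(|\omega|>x)=O(1/x)$, which includes the Gaussian and the Lorentzian. We put
\begin{equation}
K_c=\frac{2}{\pi\sup g}.
\end{equation}
For symmetric unimodal $g$ this is Kuramoto's critical coupling.

Each of the usual order parameters $r_k=|N^{-1}\sum_je^{ik\theta_j}|$ sees only one harmonic. Nordenfelt \cite{Nordenfelt} therefore introduced
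\begin{equation}\label{cdef}
c=1+\frac{1}{\ln N}\sum_{j=1}^N p_j\ln p_j ,
\end{equation}
where $2\pi p_j$ are the angle separations between neighbors on the circle. He showed that $c=0$ only in the splay state and $c=1$ only in the in-phase state. He simulated the couplings $K\sin\theta$ and $K\sin2\theta$, and asked for the time average of $c$ at sub-critical coupling. For $K=0$ he obtained the numerical fit $0.424/\ln N$. The same entropy was later used in simulations of collective chaos \cite{Clusella}.

For \emph{independent} phases, $c\ln N$ is a classical spacings statistic, see Refs.~\cite{Darling,Gebert,BPY}. Its limit for uniform phases is $1-\gamma=0.4227\ldots$, which explains the fit. For coupled oscillators we know of no corresponding result. Mean-field theory \cite{Lancellotti,Dietert} does not provide one, because the splay state and a random state have the same limiting density but different values of $c\ln N$. The closest results concern the ideal gas, where Poisson statistics are obtained from velocities independent of the positions \cite{Breiman}, or for invariant states of finite entropy density \cite{Eyink}. Neither assumption is available on the attractor of a dissipative system, and without some assumption there are lattice counterexamples \cite{Kallenberg}.

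We look for an answer with the following properties:\\
\\
1. It should cover the whole range $0\le K<K_c$.\\
\\
2. It should hold for \emph{every} initial state, even one chosen with knowledge of the frequencies.\\
\\
3. It should allow the averaging time to tend to infinity at fixed $N$.\\
\\
Let $\langle\cdot\rangle_T$ denote the average over $0\le t\le T$, and let $G(s)$ be the fraction of separations with $Np_j>s$. ``With high probability'' means with probability tending to one as $N\to\infty$. Our main result covers both models simulated in Ref.~\cite{Nordenfelt}.

\begin{theorem}\label{main}
Let $\Gamma=K\sin m\theta$, where $m\ge1$ is an integer and $0\le K<K_c$. Fix $a,\varepsilon>0$. With high probability the frequencies are such that, for every initial state and every $T\ge N^a$,
\begin{align}
\big\langle\,|c\ln N-(1-\gamma)|\,\big\rangle_T&\le\varepsilon,\label{claim1}\\
\big\langle\,\sup_{s\ge0}|G(s)-e^{-s}|\,\big\rangle_T&\le\varepsilon.\label{claim2}
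\end{align}
\end{theorem}

Since the absolute values are inside the averages, these laws hold at most individual instants. The randomness of the frequencies cannot be dropped. For $K=0$, $\omega_j=j/N$ and equal initial phases, the separations take at most three values at any time \cite{Sos}, so Eqn.~(\ref{claim2}) fails.

The form of $\Gamma$ is used only to show that the mean field is weak. Write $\lambda_v(t)=\max_\theta|\partial_\theta v(\theta,t)|$.

\begin{theorem}\label{general}
Let $\Gamma$ be any trigonometric polynomial and fix $a,\varepsilon>0$. With high probability, Eqns.~(\ref{claim1}) and (\ref{claim2}) hold for every solution and every $T\ge N^a$ such that $\langle\lambda_v\rangle_T\le N^{-a}$.
\end{theorem}

Section~\ref{definition} collects the tools and Section~\ref{weak} proves Theorem~\ref{general}. In Section~\ref{kuramoto} we deduce Theorem~\ref{main} and determine $c$ at arbitrary coupling for fixed times.

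\section{Definitions and elementary properties}\label{definition}

Lengths $|A|$ and integrals $\oint$ on the circle are normalized so that the circle has length one. Constants $C$ may depend on all fixed parameters, but not on $N$ or on the solution. Throughout, $N$ is large.

\subsection{Empty arcs}

The probability that a uniformly placed arc of length $s/N$ contains no oscillator is
\begin{equation}
V(s)=\sum_j\left(p_j-s/N\right)_+ .
\end{equation}
This function is non-increasing and convex, with right derivative $-G(s)\in[-1,0]$. It satisfies $1-s\le V(s)\le1$ and vanishes for $s\ge N$. It is the length of the complement of $N$ arcs of length $s/N$, one attached to each phase. Hence moving one phase changes it by at most $s/N$, and moving all phases by at most $\delta$ changes it by at most $N\delta$.

We apply the identity
\[
y\ln y=y+\int_0^\infty\left[(y-s)_+-y\one_{s<1}\right]\frac{\dd s}{s}
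\]
to $y=Np_j$ and sum over $j$. Since $\int_0^\infty(e^{-s}-\one_{s<1})\,\dd s/s=-\gamma$, we obtain
\begin{equation}\label{cV}
c\ln N=1-\gamma+\int_0^\infty\left[V(s)-e^{-s}\right]\frac{\dd s}{s}.
\end{equation}

\subsection{Encounters between two oscillators}

A \emph{field} on a time window $[0,\tau]$ is a real trigonometric polynomial $u(\theta,t)$, of degree at most that of $\Gamma$, with piecewise continuous coefficients. A \emph{$(u,\omega)$-trajectory} is a solution of $\dot\phi=\omega+u(\phi,t)$. Thus $\theta_j$ is a $(v,\omega_j)$-trajectory. Given a subset $A$ of the circle we put
\[
\chi_\phi(x,t)=\one_A(\phi(t)-x),\qquad \chi_j=\chi_{\theta_j}.
\]
We write $\av{\cdot}$ for the average over $x$ on the circle and $t\in[0,\tau]$, so that $\av{\chi_\phi}=|A|$.

\begin{lemma}\label{pair}
Let $A$ be an arc of length $\ell\le1/2$ and let $\int_0^\tau\lambda_u\,\dd t\le2$. For any $(u,\omega)$-trajectory $\phi$ and $(u,\omega')$-trajectory $\phi'$,
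\begin{equation}
\left|\ell^{-2}\av{\chi_\phi\chi_{\phi'}}-1\right|\le
\min\left\{\frac1\ell,\frac{4\pi}{\tau|\omega-\omega'|}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
The quantity to be bounded is the time average of $f(\phi-\phi')$, where $f$ is periodic and
\[
f(\xi)=\ell^{-2}\left(\ell-|\xi|/2\pi\right)_+-1,\qquad|\xi|\le\pi .
\]
We have $|f|\le1/\ell$, and $|\xi f(\xi)|\le\pi$ for $|\xi|\le\pi$. Since $f\ge-1$ has mean zero, it has a periodic primitive $\kappa$ whose oscillation is at most $2\pi$. Now
\begin{multline*}
(\omega-\omega')f(\phi-\phi')=\frac{\dd}{\dd t}\kappa(\phi-\phi')\\
-f(\phi-\phi')\,[u(\phi,t)-u(\phi',t)].
\end{multline*}
The last term has modulus at most $\pi\lambda_u$. The integral of the right side over $[0,\tau]$ therefore has modulus at most $4\pi$.
\end{proof}

Fix $0<b\le1/20$ and put
\[
w_{ij}=\min\left\{N,\ 4\pi N^{-b}/|\omega_i-\omega_j|\right\}.
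\]
For $i\ne j$ the difference $\omega_i-\omega_j$ has a bounded density, so
\begin{equation}\label{Ew}
\E w_{ij}\le CN^{-b}\ln N,\qquad \E w_{ij}^2\le CN^{1-b}.
\end{equation}
Moreover $\E\min(|\omega|,N^2)=O(\ln N)$, and with high probability no $|\omega_j|$ exceeds $N^2$. By Markov's inequality, with high probability
\begin{equation}\label{good}
\begin{gathered}
\sum_{i\ne j}w_{ij}\le N^{2-b/2},\qquad
\sum_{i\ne j}w_{ij}^2\le N^{3-b/2},\\
\sum_j|\omega_j|\le N^{1+b/2}.
\end{gathered}
\end{equation}
We call oscillator $j$ \emph{slow} if $|\omega_j|\le N^b$ and \emph{fast} otherwise. Under Eqn.~(\ref{good}) at most $N^{1-b/2}$ oscillators are fast.

\subsection{A finite list of mean fields}

The mean field depends on the frequencies in a way we cannot control. However, far fewer than $e^{N}$ fields suffice to reproduce every solution to an accuracy finer than the typical separation.

\begin{lemma}\label{net}
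Let $0<\tau\le N^b$ and fix $L$. There is a non-random set $U$ of at most $\exp(N^{3/4})$ fields, with coefficients bounded by $C$ and $\int_0^\tau\lambda_u\,\dd t\le L+1$, having the following property. If Eqn.~(\ref{good}) holds and a solution satisfies $\int_0^\tau\lambda_v\,\dd t\le L$, then for some $u\in U$ we have $|u-v|\le CN^{-1/2}$ and
\begin{equation}\label{shadow}
\max_{0\le t\le\tau}|\phi(t)-\theta_j(t)|\le CN^{-7/6}.
\end{equation}
Here $j$ is any slow oscillator, and $\phi$ is any $(u,\omega)$-trajectory with $|\omega-\omega_j|\le N^{-2}$ and $|\phi(0)-\theta_j(0)|\le N^{-2}$.
\end{lemma}

\begin{proof}
Divide $[0,\tau]$ into $\lceil\tau/\delta\rceil$ equal intervals, where $\delta=N^{-2/3}$. Let $\bar v$ be obtained by averaging $v$ in time over each interval. Let $u$ be obtained by rounding the real Fourier coefficients of $\bar v$ to multiples of $N^{-2}$. Averaging does not increase $\int\lambda\,\dd t$, so $\int\lambda_u\,\dd t\le L+1$. We take for $U$ all step fields of this form that obey the stated bounds. Then $\ln\#U\le CN^{2/3+b}\ln N\le N^{3/4}$.

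By Eqn.~(\ref{good}) the coefficients of $v$ have time derivatives at most $CN^b$. Hence $v-\bar v$ and its $\theta$-derivative are $O(\delta N^b)$, which gives the bound on $|u-v|$.

Consider $\int(v-\bar v)(\theta_j(t),t)\,\dd t$ over one complete interval. It would vanish if $\theta_j$ were constant, and $\theta_j$ moves by $O(\delta N^b)$, so it is $O(\delta^3N^{2b})$. An incomplete interval contributes $O(\delta^2N^b)$ and the rounding contributes $O(\tau N^{-2})$ in total. Thus, for all $t\le\tau$,
\[
\left|\int_0^t(v-u)(\theta_j(t'),t')\,\dd t'\right|\le CN^{3b-4/3}\le CN^{-7/6}.
\]
Subtracting the two equations of motion gives
\[
|\phi(t)-\theta_j(t)|\le CN^{-7/6}+\int_0^t\lambda_u|\phi-\theta_j|\,\dd t',
\]
and Gronwall's inequality yields Eqn.~(\ref{shadow}).
\end{proof}

\section{Angle separations in a weak mean field}\label{weak}

In this section $\tau=N^b$. We call a solution on $[0,\tau]$ \emph{quiet} if $\int_0^\tau\lambda_v\,\dd t\le1$.

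Fix a finite union $A_0$ of disjoint bounded intervals of the real line, of total length $\mu>0$. Let $A=(2\pi/N)A_0$, so that $|A|=\mu/N$. Then $n=\sum_j\chi_j$ counts the oscillators in $x+A$ at time $t$, and its distribution is
\[
\Pi_k=\av{\one_{n=k}}.
\]

\begin{proposition}
Fix an integer $k\ge0$. The supremum of $|\Pi_k-e^{-\mu}\mu^k/k!|$ over all quiet solutions tends to zero in probability.
\end{proposition}

The plan is to show that a typical oscillator sees the same environment as a typical point $(x,t)$. For a prescribed environment this is true for most frequencies, whatever the initial phase. The actual environments are too numerous for a union bound, so we first reconstruct them from a small sample of the oscillators.

The estimate in Step 2 adapts C\'ordoba's $L^2$ argument for the Kakeya maximal function \cite{Cordoba}. The sampling is in the spirit of Maurey's empirical method \cite{Pisier}. Estimators like that of Step 1 are known from lossy population recovery \cite{Moitra,PSW}.

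\begin{proof}
Fix $0<\varepsilon<1$ and put $q=b\varepsilon/60$.

\emph{Step 1: undoing a random thinning.} There is a bounded function $h$ on the non-negative integers, independent of $N$, such that
\begin{equation}\label{hdef}
\left|\E\,h(\mathrm{Bin}(l,q))-\one_{l=k}\right|\le\varepsilon\quad\text{for all }l\ge0,
\end{equation}
where $\mathrm{Bin}$ denotes a binomial variable. Indeed, $h(i)=y^i$ with $0<y<1$ has expectation $(1-q+qy)^l$. A summable sequence $(a_l)$ orthogonal to all these sequences satisfies $\sum a_lz^l=0$ for $1-q<z<1$, and so is zero. By the Hahn--Banach theorem their linear span is dense, in the supremum norm, among the sequences tending to zero. Constants may now depend on $\sup|h|$.

\emph{Step 2: prescribed environments.} Take $U$ from Lemma~\ref{net} with $L=1$. We list all pairs $(u,F)$ with $u\in U$ and
\[
F=h\Big(\sum_{i=1}^M\chi_{\phi_i}\Big),\qquad M\le2qN .
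\]
Here the $\phi_i$ are trajectories of $u$ whose initial phases lie in $[0,2\pi]$ and whose frequencies lie in $[-N^b,N^b]$, all being multiples of $N^{-2}$. There are $O(N^{4+b})$ choices for each $\phi_i$. The list is therefore non-random and has at most $\exp(N^{3/4})N^{10qN}$ members.

For a listed pair, let $B$ be the set of $\omega$ for which \emph{some} $(u,\omega)$-trajectory $\phi$ satisfies
\begin{equation}\label{bad}
\left|\av{\chi_\phi F}/|A|-\av{F}\right|>\varepsilon .
\end{equation}
The left side is continuous in $\phi(0)$ and $\omega$. We can thus choose such a trajectory $\phi_\omega$ measurably, by taking the first suitable initial phase in an enumeration of the rationals. Let $\sigma(\omega)$ be the sign of the difference in Eqn.~(\ref{bad}), and put
\[
\Psi=\int_B\sigma(\omega)\left(\chi_{\phi_\omega}/|A|-1\right)g(\omega)\,\dd\omega .
\]
Then
\[
\varepsilon\int_Bg\le\av{F\Psi}\le C\av{\Psi^2}^{1/2}.
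\]
If $A$ is one arc, we expand the square and use Lemma~\ref{pair} and Eqn.~(\ref{Ew}) to get
\[
\av{\Psi^2}\le C\,\E w_{12}\le CN^{-b}\ln N .
\]
In general $\Psi$ is a convex combination of the corresponding functions for the arcs of $A$, so the same bound holds. Hence $\int_Bg\le N^{-b/3}$.

The frequencies are independent, so the probability that at least $\varepsilon N$ of them fall in $B$ is at most $2^NN^{-b\varepsilon N/3}$. Since $10q=b\varepsilon/6$, the sum over the list is at most
\[
\exp(N^{3/4})\,2^NN^{-b\varepsilon N/6}\to0 .
\]
From now on we fix frequencies that satisfy Eqn.~(\ref{good}) and of which fewer than $\varepsilon N$ lie in each of the sets $B$. We also fix an arbitrary quiet solution. All errors below are uniform in these choices.

\emph{Step 3: sampling.} Omitting the fast oscillators from $n$ changes each $\Pi_l$ by at most $\mu N^{-b/2}$. We do so, and let all sums in the rest of this proof run over slow oscillators. Define
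\[
Y_j=\av{\chi_j\one_{n-\chi_j=k}}/|A|\in[0,1].
\]
Since $\sum_j\chi_j\one_{n-\chi_j=k}=(k+1)\one_{n=k+1}$, we have
\begin{equation}\label{palm}
\frac1N\sum_jY_j=\frac{k+1}{\mu}\,\Pi_{k+1}.
\end{equation}
The set $A$ lies in an arc of length $C/N$, so Lemma~\ref{pair} and Eqn.~(\ref{good}) give, for $i\ne j$,
\begin{equation}\label{overlap}
\av{\chi_i\chi_j}\le CN^{-2}(1+w_{ij}),\qquad\av{n^2}\le C.
\end{equation}

Form a set $J$ by including each slow oscillator independently with probability $q$. Put
\[
n_J=\sum_{i\in J}\chi_i,\qquad Y_j^J=\av{\chi_j\,h(n_{J\setminus\{j\}})}/|A| .
\]
By Eqn.~(\ref{hdef}), the mean over $J$ of $Y_j^J$ is within $\varepsilon$ of $Y_j$, and that of $\av{h(n_J)}$ is within $\varepsilon$ of $\Pi_k$.

Changing the membership of $i\neq j$ changes $Y_j^J$ by at most $C(1+w_{ij})/N$, by Eqn.~(\ref{overlap}). Changing any one membership changes $\av{h(n_J)}$ by at most $C/N$. The Efron--Stein inequality \cite{BLM} bounds the variance by the sum of the squares of these changes. Thus $\operatorname{Var}_J\av{h(n_J)}\le C/N$ and
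\[
\frac1N\sum_j\operatorname{Var}_JY_j^J\le\frac{C}{N^3}\sum_{i\ne j}(1+w_{ij}^2)\le CN^{-b/2}.
\]
By Markov's inequality we can therefore fix one set $J$, with at most $2qN$ members, such that
\begin{equation}\label{sample}
\frac1N\sum_j|Y_j^J-Y_j|\le2\varepsilon,\quad|\av{h(n_J)}-\Pi_k|\le2\varepsilon .
\end{equation}

\emph{Step 4: rounding.} Let $u$ be the field that Lemma~\ref{net} assigns to our solution. For $i\in J$, round $\theta_i(0)\in[0,2\pi)$ and $\omega_i$ towards zero to multiples of $N^{-2}$, and let $\phi_i$ be the resulting trajectory of $u$. This defines a listed pair $(u,F)$. By Eqn.~(\ref{shadow}), $F$ differs from $h(n_J)$ on a set of points $(x,t)$ of relative measure at most $CN^{-1/6}$. In particular
\[
|\av F-\Pi_k|\le2\varepsilon+o(1).
\]

For $j\notin J$ let $\psi_j$ be the $(u,\omega_j)$-trajectory starting at $\theta_j(0)$, and put $Y_j'=\av{\chi_{\psi_j}F}/|A|$. Eqn.~(\ref{shadow}) gives $\av{|\chi_{\psi_j}-\chi_j|}\le CN^{-7/6}$. Hence
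\[
\frac1N\sum_{j\notin J}|Y_j'-Y_j^J|\le CN^{-1/6}+\frac1\mu\av{n\,|F-h(n_J)|}.
\]
The right side is $O(N^{-1/12})$, by the Cauchy--Schwarz inequality and Eqn.~(\ref{overlap}).

If $j\notin J$ and $\omega_j\notin B$, then $|Y_j'-\av F|\le\varepsilon$ by the definition of $B$. There are at most $2\varepsilon N$ other indices, and for these $|Y_j-\Pi_k|\le1$. Combining these bounds with Eqns.~(\ref{palm}) and (\ref{sample}), we arrive at
\begin{equation}
\left|\frac{k+1}{\mu}\,\Pi_{k+1}-\Pi_k\right|\le7\varepsilon+o(1).
\end{equation}
Both $k$ and $\varepsilon$ were arbitrary. So for each $k$ the difference $\Pi_k-\Pi_0\mu^k/k!$ tends to zero in probability, uniformly over quiet solutions. Finally $\av n\le\mu$ gives $1-\mu/R\le\sum_{k<R}\Pi_k\le1$ for every $R$, which forces $\Pi_0\to e^{-\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $b=\min(a/2,1/20)$. We first treat quiet solutions on $[0,\tau]$. All limits are in probability and uniform over these solutions.

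Fix $s>0$ and an integer $R$. Place $R$ consecutive arcs of length $s/N$ starting at $x$, and let $I_i(x,t)$ indicate that the $i$th arc is empty. Then $V(s)=\oint I_i$ for every $i$. The Proposition gives $\av{I_i}\to e^{-s}$, and $\av{I_iI_j}\to e^{-2s}$ for $i\ne j$. By Jensen's inequality
\[
\langle(V(s)-e^{-s})^2\rangle_\tau\le
\av{(R^{-1}\textstyle\sum_iI_i-e^{-s})^2}\le R^{-1}+o(1).
\]
As $R$ is arbitrary,
\begin{equation}\label{Vlimit}
\langle|V(s)-e^{-s}|\rangle_\tau\to0 .
\end{equation}
This is uniform for bounded $s$, because $V$ is 1-Lipschitz. By convexity, for $0<\delta<s$,
\[
\frac{V(s)-V(s+\delta)}{\delta}\le G(s)\le\frac{V(s-\delta)-V(s)}{\delta}.
\]
Hence $\langle|G(s)-e^{-s}|\rangle_\tau\to0$ for each $s>0$. Monotonicity of $G$ and a finite grid of values of $s$ give $\langle\sup_s|G(s)-e^{-s}|\rangle_\tau\to0$.

For $c$ we must also control the large separations. Let $n$ count all oscillators in an arc of length $s/N$, where $1\le s\le N/2$. Lemma~\ref{pair} and Eqn.~(\ref{good}) give $\av{(n-s)^2}\le s+s^2N^{-b/2}$. Chebyshev's inequality, together with the monotonicity of $V$ for $s>N/2$, yields
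\[
\langle V(s)\rangle_\tau\le2/s+N^{-b/2},\qquad1\le s\le N .
\]
Now consider $\int_0^\infty\langle|V(s)-e^{-s}|\rangle_\tau\,\dd s/s$. The range $s<1/R$ contributes at most $1/R$. The range $s>R$ contributes at most $2/R+e^{-R}+N^{-b/2}\ln N$. The rest tends to zero by Eqn.~(\ref{Vlimit}). So Eqn.~(\ref{cV}) gives $\langle|c\ln N-(1-\gamma)|\rangle_\tau\to0$.

Finally, let $T\ge N^a$ and $\langle\lambda_v\rangle_T\le N^{-a}$. Cut $[0,T]$ into windows of length $\tau$ and a shorter remainder. At most $TN^{-a}$ windows fail to be quiet. Together with the remainder they occupy a fraction at most $2N^{-a/2}$ of the time, which is negligible since $0\le c\ln N\le\ln N$. The system is autonomous and our estimates are uniform in the initial state, so they hold on all the quiet windows at once, however many there are.
\end{proof}

\section{Results on the Kuramoto model}\label{kuramoto}

\subsection{Sub-critical coupling}

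It remains to check that the mean field is weak below $K_c$. The following auxiliary bound, in which we have not optimized the exponent, is a finite-$N$ counterpart of Dietert's global stability estimate \cite{Dietert}. The proof uses complex frequencies as in Ref.~\cite{OA}, and Eqn.~(\ref{mass}) is a form of the nonlinear Plancherel identity \cite{TT}.

\begin{lemma}\label{small}
Let $\Gamma=K\sin m\theta$ with $0<K<K_c$. With high probability, $\langle r_m^2\rangle_T\le C(T^{-1}+N^{-1/4})$ for all solutions and all $T>0$.
\end{lemma}

\begin{proof}
Replacing $\theta_j$ by $m\theta_j$ and $t$ by $mt$, we may assume $m=1$. Put $z_j=e^{i\theta_j}$, $Z=N^{-1}\sum z_j$ and $r=|Z|$. Then $z_j$ solves
\begin{equation}\label{riccati}
\dot z=i\zeta z+\tfrac K2\left(Z-\bar Zz^2\right)
\end{equation}
with $\zeta=\omega_j$. For $\zeta=x-iy$ with $y>0$, let $\beta(t,\zeta)$ be the solution with $\beta(T)=0$. It obeys
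\[
\frac{\dd}{\dd t}|\beta|^2=2y|\beta|^2+K\re(\bar Z\beta)(1-|\beta|^2).
\]
This is positive when $|\beta|=1$, so $|\beta|<1$ on $[0,T]$ and $\beta$ is analytic in $\zeta$. The function
\begin{align*}
\Lambda(\zeta)&=-K\int_0^T\re(\bar Z\beta)\,\dd t\\
&=-\ln(1-|\beta(0)|^2)+\int_0^T\frac{2y|\beta|^2}{1-|\beta|^2}\,\dd t
\end{align*}
is thus harmonic and non-negative in the lower half-plane. For $\zeta=-iy$,
\[
\beta(t)=-\frac K2\int_t^Te^{-y(t'-t)}(Z-\bar Z\beta^2)\,\dd t' .
\]
Hence $|\beta|\le K/y$, and $y\beta\to-KZ/2$ for $t<T$ as $y\to\infty$. By Herglotz's representation, $\Lambda(x-iy)=\int P_y(x-x')\,\dd\nu(x')$, where $P_y(x)=y/[\pi(x^2+y^2)]$ and $\nu$ is a positive measure of mass
\begin{equation}\label{mass}
\nu(\mathbb R)=\pi\lim_{y\to\infty}y\Lambda(-iy)=\frac{\pi K^2}{2}\int_0^Tr^2\,\dd t .
\end{equation}

Next take $\zeta=\omega_j-iy$. Eqn.~(\ref{riccati}) gives
\[
\frac{\dd}{\dd t}\ln|z_j-\beta|^2=-2y\re\frac{\beta}{z_j-\beta}-K\re[\bar Z(z_j+\beta)].
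\]
The first term is at most $y$, since $|\beta|<|z_j|$. Integration yields
\[
K\int_0^T\re(\bar Zz_j)\,\dd t\le\ln4+yT+\Lambda(\omega_j-iy).
\]
Choose $y=N^{-1/4}$. With high probability the empirical distribution function of the frequencies is uniformly within $N^{-1/3}$ of the true one. Since $P_y$ has total variation $2/\pi y$, it follows that $N^{-1}\sum_jP_y(\omega_j-x)\le\sup g+o(1)$, uniformly in $x$. Averaging the last display over $j$ and using Eqn.~(\ref{mass}), we find
\[
K\left(1-\frac K{K_c}-o(1)\right)\int_0^Tr^2\,\dd t\le\ln4+TN^{-1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $\lambda_v=mKr_m$. Put $a'=\min(a,1/4)/3$. With high probability $\langle\lambda_v\rangle_T\le N^{-a'}$ for all solutions and all $T\ge N^a$. This is trivial for $K=0$, and follows otherwise from Lemma~\ref{small} and the Cauchy--Schwarz inequality. Now apply Theorem~\ref{general} with $a'$ in place of $a$.
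\end{proof}

\subsection{Arbitrary coupling}

We finally ask what $c$ measures when the mean field is not weak. Let the initial phases be independent of each other and of the frequencies, with a positive $C^1$ density $\rho_0$, where $\oint\rho_0=1$. By the mean-field limit \cite{Lancellotti,Dietert}, $v$ converges in probability, at every fixed time, to a non-random field $v_\infty$. The infinite-$N$ phase density $\rho_t$ is the density at time $t$ of a $(v_\infty,\omega)$-trajectory with these random data. The limit known for independent samples then survives the interaction.

\begin{theorem}\label{fixed}
For every trigonometric polynomial $\Gamma$ and every fixed $t>0$, in probability,
\begin{equation}\label{KL}
c(t)\ln N\to1-\gamma-\oint\ln\rho_t .
\end{equation}
\end{theorem}

\begin{proof}
Use Lemma~\ref{net} with $b=1/20$, $\tau=t$ and $L=t\max|\Gamma'|$. For a fixed $u\in U$, the $(u,\omega_j)$-trajectories starting at $\theta_j(0)$ are independent. At time $t$ they have the density
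\[
\rho^u(\theta)=\int\rho_0(X_\omega(\theta))X_\omega'(\theta)\,g(\omega)\,\dd\omega,
\]
where $X_\omega$ is the inverse of the time-$t$ map. The variational equations bound $X_\omega'$, $1/X_\omega'$ and $X_\omega''$ uniformly in $\omega$ and $u$. Thus $1/C\le\rho^u\le C$ and $|\partial_\theta\rho^u|\le C$.

Let $V^u$ be the function $V$ of these independent points. For $s\le\ln^2N$ its mean is $\oint e^{-s\rho^u}+O(s^2/N)$. One point changes $V^u(s)$ by at most $s/N$, so McDiarmid's inequality \cite{BLM} gives
\[
\Pr\left(|V^u(s)-\E V^u(s)|>sN^{-1/10}\right)\le2e^{-2N^{4/5}}.
\]
This allows a union bound over $u\in U$ and over a grid of values of $s$ with mesh $1/N$. We may therefore take for $u$ the field assigned to the actual solution.

By Eqn.~(\ref{shadow}) and the bound on the number of fast oscillators, $|V-V^u|\le CN^{-1/6}+sN^{-1/40}$. Hence, with high probability,
\[
\left|V(s)-\oint e^{-s\rho^u}\right|\le CN^{-1/50}
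\]
for $s\le\ln^2N$, and by monotonicity for all $s$. We insert this in Eqn.~(\ref{cV}) for $1/N\le s\le N$. For smaller $s$ both terms lie in $[1-s,1]$, and for larger $s$ both are at most $e^{-s/C}$. Since $\int_0^\infty(e^{-s\rho}-e^{-s})\,\dd s/s=-\ln\rho$, we get
\[
c\ln N=1-\gamma-\oint\ln\rho^u+o(1).
\]
Finally $|u-v|\le CN^{-1/2}$, so the bounded coefficients of $u$ converge to those of $v_\infty$ in $L^1[0,t]$, in probability. By Gronwall's inequality $X_\omega$ and $X_\omega'$ converge uniformly in $\theta$ and $\omega$. Hence $\rho^u\to\rho_t$ uniformly.
\end{proof}

These results suggest monitoring the rescaled parameter
\begin{equation}
\tilde c=1-e^{1-\gamma}N^{-c}.
\end{equation}
It increases with $c$, so its minimum and maximum still single out the splay state and the in-phase state. By Theorem~\ref{main} the time average of $|\tilde c|$ tends to zero throughout the sub-critical range. By Theorem~\ref{fixed}, at any coupling and fixed time, $\tilde c\to1-\exp\oint\ln\rho_t$.

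To compare this limit with the usual order parameters, let $Z_k=\oint e^{ik\theta}\rho_t$, so that $r_k\to|Z_k|$. The function $\ln|1-\bar Z_ke^{ik\theta}|$ has mean zero. As in Szeg\H{o}'s theorem, Jensen's inequality gives
\[
\exp\oint\ln\rho_t\le\oint|1-\bar Z_ke^{ik\theta}|^2\rho_t=1-|Z_k|^2 .
\]
In the limit we thus have $\tilde c\ge r_k^2$ for \emph{every} $k\ge1$, with $\tilde c=r_1^2$ when $\rho_t$ is a Poisson kernel. For $\Gamma=K\sin\theta$, Lorentzian $g$ and $K>K_c$, a non-uniform Poisson kernel remains a Poisson kernel and $|Z_1|^2\to1-K_c/K$ \cite{OA}. For such initial densities
\begin{equation}
\lim_{t\to\infty}\lim_{N\to\infty}c\ln N=1-\gamma+\ln\frac K{K_c}.
\end{equation}
We have not determined the opposite order of limits for $K\ge K_c$, nor a rate of convergence in Theorem~\ref{main}.

\end{document}
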